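\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Short Wireless Schedules with Oblivious Power}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Approximation algorithms analysis}
\keywords{link scheduling, SINR model, oblivious power, conflict graphs}

\begin{document}
\maketitle

\begin{abstract}
For $n$ wireless links in the plane, where a link of length $\ell$ transmits with power $\ell^{\tau\alpha}$, we compute in polynomial time an SINR schedule whose length is within a constant factor of the optimum. Here $\alpha$ is the path-loss exponent, and $\tau$ is any constant with $2/\alpha<\tau<1$. The best previous ratios were $O(\log n)$ and $O(\log\log\Delta)$, where $\Delta$ is the ratio of the largest to the smallest link length. Our result extends to metrics of doubling dimension $m$ for $m/\alpha<\tau<1$, and to individual SINR thresholds. The algorithm colors a weighted conflict digraph that is found by a linear program. We also show that such a digraph can lose a factor of $\Omega(\log\log\Delta)$ if each weight depends only on two links, and that every conflict digraph can lose a factor of $\Omega(\log n)$ if $0<\tau<m/\alpha$.
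\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $L$ be a set of $n$ \emph{links} in a metric space with distance function $d$. A link $z$ has a sender $s_z$, a receiver $r_z$, a length $\ell_z=d(s_z,r_z)>0$, a power $P_z>0$, and a threshold $\beta_z\geq 1$. Given a path-loss exponent $\alpha>0$ and a noise level $N\geq 0$, a set $X\subseteq L$ is \emph{feasible} in the \emph{SINR model} if
\begin{equation}\label{eq:sinr}
\frac{P_z}{\ell_z^\alpha}\geq \beta_z\left(N+\sum_{y\in X\setminus\{z\}}\frac{P_y}{d(s_y,r_z)^\alpha}\right)
\qquad\text{for all } z\in X.
\end{equation}
A \emph{schedule} is a partition of $L$ into feasible sets, called \emph{slots}. The minimum number of slots is denoted by $\chi(L)$, and the ratio of the largest to the smallest link length by $\Delta$.

Gupta and Kumar~\cite{GK00} studied this model for random networks, and Moscibroda and Wattenhofer~\cite{MW06} began its worst-case analysis. Approximating the shortest schedule is widely regarded as the central algorithmic problem for the model; see~\cite{GHW14,HT15a} and the references therein. In many networks the powers must be set before the schedule is computed, using only local information. The standard choices are the \emph{oblivious schemes} $\mathcal{P}_\tau$, $0\leq\tau\leq 1$, given by
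\[
P_z=c\,(\beta_z\ell_z^\alpha)^\tau
\]
for a common factor $c>0$. They include uniform power ($\tau=0$), mean power ($\tau=\frac12$)~\cite{FKRV09}, and linear power ($\tau=1$).

For each of these schemes, repeatedly removing a large feasible set yields an $O(\log n)$-approximation~\cite{HM11a}. A randomized distributed algorithm attains the same ratio~\cite{HM11b,KV10}. For linear power, a constant ratio is possible~\cite{Ton11}. Halld\'orsson and Tonoyan~\cite{HT15b} noted that this was the only scheme with a known constant ratio, and examined the others. They proved that (i) in a metric of doubling dimension $m$, the schemes with $m/\alpha<\tau<1$ admit an $O(\log\log\Delta)$-approximation, even when compared to schedules with freely chosen powers; (ii) the other schemes have no such guarantee against freely chosen powers; and (iii) for the schemes in (i), already on the line, first-fit in increasing order of length has ratio $\Omega(\log n)$, and the randomized algorithm has ratio $\Omega(\log n/\log\log n)$. Result (i) was later extended to individual thresholds~\cite{HT21}.

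We consider the question whether the shortest schedule can be approximated within a constant factor for the schemes singled out by (i) and (ii).

\subsection{Our Results}
\label{ssec:results}

Our main result is an affirmative answer. In a metric of doubling dimension $m$, and for every fixed $\tau$ with $m/\alpha<\tau\leq 1$, we compute in polynomial time a schedule for $\mathcal{P}_\tau$ with $O(\chi(L))$ slots (\Cref{thm:main}). As in~\cite{HT15b}, we assume that the signal of every link exceeds what is needed to overcome the noise by a constant factor. The number of slots is in fact $O(\chi^*(L))$, where $\chi^*(L)$ is the length of the shortest \emph{fractional} schedule. Hence time sharing gains at most a constant factor (\Cref{cor:fractional}).

We derive this from a bound for \emph{arbitrary} powers in an \emph{arbitrary} metric: The algorithm uses $O(\chi^*(L)+\Gamma(L))$ slots (\Cref{thm:general}). The \emph{far-field load} $\Gamma(L)$, defined in \Cref{sec:near}, measures the interference that would remain if no two links were closer to each other than their ranges.

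Two lower bounds show what the method requires and where it ends. A conflict digraph whose weights are determined pair by pair cannot beat the ratio $O(\log\log\Delta)$ through its degree (\Cref{pro:pairwise}). For $0<\tau<m/\alpha$, there are instances with $\chi(L)=O(1)$ for which every conflict digraph has degree $\Omega(\log n)$ (\Cref{pro:threshold}). We do not obtain a constant ratio for $0<\tau\leq m/\alpha$. In particular, our result covers mean power on the line for $\alpha>2$, but in the plane only for $\alpha>4$.

\subsection{Conflict Digraphs}
\label{ssec:digraphs}

The \emph{tolerance} of a link $z$ is $\theta_z=P_z/(\beta_z\ell_z^\alpha)-N$, which we assume to be positive. For $y\neq z$, the \emph{affectance} of $y$ on $z$ and its truncation are
\[
a(y,z)=\frac{P_y}{\theta_z\, d(s_y,r_z)^\alpha}\in(0,\infty]
\qquad\text{and}\qquad
\bar a(y,z)=\min\{1,a(y,z)\};
\]
see~\cite{GHW14,KV10}. Condition~\eqref{eq:sinr} says that $\sum_{y\in X\setminus\{z\}}a(y,z)\leq 1$ for all $z\in X$.

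Let $W$ be a nonnegative $L\times L$ matrix with zero diagonal, viewed as a weighted digraph. Its \emph{degree} is $\max_z\sum_y W(y,z)$. A set $X$ is \emph{$W$-independent} if $\sum_{y\in X}W(y,z)<1$ for all $z\in X$. We call $W$ a \emph{conflict digraph} for $L$ if every $W$-independent set is feasible. For example, $\bar a$ is a conflict digraph. Bang-Jensen and Halld\'orsson~\cite{BH15} showed that a weighted digraph of degree $D\geq 1$ has a partition into $O(D)$ independent sets. So a conflict digraph of small degree yields a short schedule.

Edge-weighted conflict graphs for the SINR model appear in the work of Hoefer, Kesselheim, and V\"ocking~\cite{HKV11}. Halld\'orsson and Tonoyan~\cite{HT15a,HT15b,HT21} developed a theory of unweighted conflict graphs, together with lower bounds on their accuracy. In these constructions, the weight or presence of an edge is determined by its two links. Our digraph depends on the entire instance.

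\subsection{Technical Highlights}
\label{ssec:highlights}

We compute the schedule in two steps (\Cref{sec:construction}): A linear program produces a conflict digraph, and local search colors it. Feasibility is immediate. The work lies in bounding the value of the linear program, for nearby links (\Cref{sec:near}) and for distant links (\Cref{sec:far}).

The digraph $\bar a$ itself is too dense. The receiver of one long link $z$ may be surrounded by $n-1$ short links, each with constant affectance on $z$, although two slots suffice. For each pair $(y,z)$, we therefore allow two options. Either $z$ \emph{pays} for $y$, and the arc from $y$ to $z$ keeps its weight; or $y$ \emph{avoids} $z$, and this arc is replaced with a reverse arc of weight 1, which forces the two links into different slots. The linear program balances these options so as to minimize the degree.

The difficulty is that a short link $y$ may be close to the receivers of long links on many scales, and it cannot avoid all of them. We use an optimal schedule to show that a good choice exists. Consider one of its slots $B$. Among the long links in $B$ whose receivers are close to $y$, the shortest one is the \emph{owner} of $y$. The link $y$ avoids its owner and $O(1)$ further links of $B$. Every other link $z\in B$ is far enough away that, for $z$, the link $y$ is just extra power at the sender of its owner. The total power owned by a link is at most $\Gamma(L)$ times its own power. Since $z$ tolerates all owners in $B$ simultaneously, it pays only $O(\Gamma(L))$ (\Cref{lem:owner}). The number of scales plays no role in this argument.

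Finally, if $\tau\alpha>m$, then power decreases faster with length than the number of links that fit into a ball increases. A volume argument then gives $\Gamma(L)=O(\chi^*(L))$ (\Cref{lem:long,lem:short}).

\section{Lower Bounds}
\label{sec:LB}

In this section, $N=0$, $\beta_z=1$, and $P_z=\ell_z^{\tau\alpha}$, so that
$a(y,z)=\big(\ell_y^{\tau}\ell_z^{1-\tau}/d(s_y,r_z)\big)^\alpha$.
Constants may depend on $\alpha$, $\tau$, and $m$. We use the coloring bound in the following form (\Cref{lem:coloring}): For an integer $D\geq 1$, a weighted digraph of degree at most $D$ has a partition into at most $6D$ independent sets. In particular, if the total affectance on every link of $L$ is $O(1)$, then $\chi(L)=O(1)$. Both propositions rely on the fact that heavy interference forces reverse arcs.

\begin{lemma}\label{lem:reverse}
Let $W$ be a conflict digraph for $L$ of degree at most $D$, where $D\geq 1$ is an integer. Let $z\in L$, $C\subseteq L\setminus\{z\}$, and $0<\varepsilon\leq 1$ be such that $a(y,z)\geq\varepsilon$ for all $y\in C$. Then fewer than $48D^2/\varepsilon$ links $y\in C$ satisfy $W(z,y)<\frac12$.
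\end{lemma}
\begin{proof}
Let $C'$ be the set of these links, and let $h=\lfloor 1/\varepsilon\rfloor+1\leq 2/\varepsilon$. Suppose that $|C'|\geq 24D^2h$. Partition $C'$ into at most $12D$ sets that are $(2W)$-independent. One of them has at least $2Dh$ elements. Let $Y$ consist of the $h$ elements $y$ of this set with the smallest values $W(y,z)$. Then $\sum_{y\in Y}W(y,z)\leq D/(2D)<1$. Each link in $Y$ receives weight less than $\frac12$ from $Y$, and less than $\frac12$ from $z$. Thus $Y\cup\{z\}$ is $W$-independent. However, it is not feasible, since $h\varepsilon>1$.
\end{proof}

A \emph{pairwise rule} is a function $W$ on the ordered pairs of all possible links whose restriction to every finite set $L$ is a conflict digraph for $L$.

\begin{proposition}\label{pro:pairwise}
Let $1/\alpha<\tau<1$. For every pairwise rule $W$ on the real line and every integer $D\geq 1$, there is a set $L$ of links with $\chi(L)=O(1)$ and $\log\log\Delta=O(D)$ on which $W$ has degree greater than $D$.
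\end{proposition}
\begin{proof}
For $p\in\mathbb{Z}$, let $y_p$ be the unit link with sender $2p$ and receiver $2p+1$. Since $\alpha>1$, every finite set of such links can be scheduled in $O(1)$ slots. For $g\geq 1$, define $\lambda(g)$ by $\lambda(g)^{(1-\tau)\alpha}=4^\alpha g^{\alpha-1/2}$, and note that $\lambda(g)\geq g$. For a block $I=\{p_0+1,\ldots,p_0+g\}$ of integers, let $z_I$ be the link with receiver $2p_0-2g$ and sender $2p_0-2g-\lambda(g)$. For $p\in I$, the distance from $2p$ to this receiver is in $(2g,4g]$, hence $a(y_p,z_I)\geq g^{-1/2}$.

Fix an integer $h\geq 2$ such that $g^h\geq(5\lambda(g))^{2\alpha}$ for all $g\geq 2$. Let $k=4D+1$, $g_1=(96D^2)^2$, $g_{i+1}=g_i^h$, and $\lambda_i=\lambda(g_i)$. Then $\lambda_{i+1}\geq g_{i+1}\geq 5\lambda_i$ and $\log\log\lambda_k=O(D)$. For each $i\leq k$, partition $\{1,\ldots,g_k\}$ into blocks of size $g_i$.

If $W$ has degree greater than $D$ on $\{y_p:p\in I\}\cup\{z_I\}$ for one of these blocks $I$, we are done. Otherwise, since $48D^2\sqrt{g_i}\leq g_i/2$, \Cref{lem:reverse} shows that $W(z_I,y_p)\geq\frac12$ for at least half of the elements $p$ of every block $I$. By averaging, some $p$ satisfies $\sum_{i=1}^kW(z_i,y_p)\geq k/4>D$, where $z_i$ is the link of the block of size $g_i$ that contains $p$. Let $L=\{y_p,z_1,\ldots,z_k\}$.

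We still need to show that $\chi(L)=O(1)$. Let $i<j$. Both endpoints of $z_i$ lie in $[2p-5\lambda_i,2p]$. So they are at distance at least $g_j$ from the receiver of $z_j$, and at least $\lambda_j$ from its sender. Consequently,
\[
a(z_i,z_j)\leq 4^\alpha\lambda_i^{\tau\alpha}g_j^{-1/2}\leq 4^\alpha\left(\frac{\lambda_i}{\lambda_{j-1}}\right)^{\tau\alpha}
\qquad\text{and}\qquad
a(z_j,z_i)\leq\left(\frac{\lambda_i}{\lambda_j}\right)^{(1-\tau)\alpha}.
\]
As the lengths $\lambda_i$ grow at least geometrically, the total affectance on each link within $\{z_1,\ldots,z_k\}$ is $O(1)$. One more slot accommodates $y_p$.
\end{proof}

\begin{proposition}\label{pro:threshold}
Let $m<\alpha$ be a positive integer and $0<\tau<m/\alpha$. For infinitely many $n$, there is a set $L$ of $n$ links in $\mathbb{R}^m$ such that $\chi(L)=O(1)$ and every conflict digraph for $L$ has degree $\Omega(\log n)$.
\end{proposition}
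\begin{proof}
Let $\gamma=m-\tau\alpha>0$, let $g$ be a large integer, and let $k=\lfloor\gamma\log_4 g/(2\tau\alpha)\rfloor$. Let $C$ consist of the $g^m$ unit links with sender $2p$ and receiver $2p+e_1$, where $p\in\{1,\ldots,g\}^m$. For $i=1,\ldots,k$, let $z_i$ have receiver $-4^ig\,e_1$ and sender $-2\cdot4^ig\,e_1$. Let $L=C\cup\{z_1,\ldots,z_k\}$; then $k=\Theta(\log n)$.

Since $\alpha>m$, the total affectance on each link within $C$ is $O(1)$. For $i\neq j$, the distance from the sender of $z_j$ to the receiver of $z_i$ is at least half the length of the longer link, hence $a(z_j,z_i)\leq 2^\alpha\,4^{-\alpha\min\{\tau,1-\tau\}|i-j|}$. Scheduling $C$ and $\{z_1,\ldots,z_k\}$ separately gives $\chi(L)=O(1)$.

For $y\in C$, the distance from $s_y$ to the receiver of $z_i$ is at most $(1+\sqrt m)\,4^ig$. Therefore $a(y,z_i)\geq\varepsilon$, where $\varepsilon=(1+\sqrt m)^{-\alpha}(4^kg)^{-\tau\alpha}$. Note that $\varepsilon|C|=\Omega(g^{\gamma/2})$, so $48k^2/\varepsilon\leq|C|/2$ for large $g$. Let $W$ be a conflict digraph. If its degree is at most $k$, then by \Cref{lem:reverse}, for each $i$, at least half of the links $y\in C$ satisfy $W(z_i,y)\geq\frac12$. In either case, the degree of $W$ is at least $k/4$.
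\end{proof}

\section{Schedule Construction}
\label{sec:construction}

In this section and the next, the metric and the powers are arbitrary. We construct a conflict digraph in \Cref{ssec:lp} and color it in \Cref{ssec:coloring}.

\subsection{Avoiding and Paying}
\label{ssec:lp}

\subparagraph{Construction.}
For $y\neq z$, let $\hat a(y,z)$ be $\bar a(y,z)$ rounded up to a multiple of $1/n$. These numbers are the only information about $L$ that the algorithm uses. We introduce a variable $x_{yz}\in[0,1]$ for each ordered pair of distinct links, which measures the extent to which $y$ avoids $z$. Let $T(L)$ be the minimum of $T$ subject to
\begin{equation}\label{eq:lp}
\sum_{y\neq z}(1-x_{yz})\,\hat a(y,z)+\sum_{u\neq z}x_{zu}\leq T
\qquad\text{for all } z\in L.
\end{equation}
The first sum is what $z$ pays, and the second counts the links that $z$ avoids. Setting $x=0$ shows that $T(L)\leq n$. Compute an optimal solution $x$ of this linear program. Say that $y$ \emph{avoids} $z$ if $x_{yz}\geq\frac12$. Starting from $W=0$, process every ordered pair $(y,z)$ of distinct links: If $y$ avoids $z$, add 1 to $W(z,y)$; otherwise add $\hat a(y,z)$ to $W(y,z)$.

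\subparagraph{Proof of Correctness.}
Rounding loses a factor of at most 2.

\begin{lemma}\label{lem:digraph}
The matrix $W$ is a conflict digraph for $L$ of degree at most $2\,T(L)$.
\end{lemma}
\begin{proof}
A link $z$ receives weight $1\leq 2x_{zu}$ for each link $u$ that it avoids. It receives weight $\hat a(y,z)\leq 2(1-x_{yz})\,\hat a(y,z)$ for each link $y$ that does not avoid it. Now \eqref{eq:lp} gives the bound on the degree.

Let $X$ be $W$-independent. No link $y\in X$ avoids a link $z\in X$, for otherwise $W(z,y)\geq 1$. Hence $\sum_{y\in X\setminus\{z\}}\bar a(y,z)\leq\sum_{y\in X}W(y,z)<1$ for all $z\in X$. In particular, every term on the left is less than 1, and so it equals $a(y,z)$. Thus $X$ is feasible.
\end{proof}

\subsection{Coloring}
\label{ssec:coloring}

The following bound is due to Bang-Jensen and Halld\'orsson~\cite{BH15}, with a better constant. We include a proof by weighted local search to make the running time explicit.

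\begin{lemma}\label{lem:coloring}
Let $W$ be a weighted digraph on $n$ vertices of degree at most $D$, where $D\geq 1$ is an integer. Then the vertices can be partitioned into at most $6D$ sets that are $W$-independent. For rational $W$, this takes time polynomial in $D$ and the size of $W$.
\end{lemma}
\begin{proof}
The column sums of $W/(2D)$ are at most $\frac12$. Hence $\pi=\sum_{i\geq 0}(W/(2D))^i\mathbf{1}$ converges, and it is the unique solution of the linear system $\pi=\mathbf{1}+W\pi/(2D)$. For every vertex $v$, we have
\[
\pi_v\geq 1,\qquad \sum_u W(v,u)\,\pi_u\leq 2D\pi_v,\qquad\text{and}\qquad \sum_u\pi_u\leq 2n.
\]
Given a coloring with $6D$ colors, let $\Phi$ be the sum of $W(y,z)\,\pi_z$ over all ordered pairs $(y,z)$ of equal color. Then $0\leq\Phi\leq 2nD$. The \emph{cost} of a color for $v$ is the sum of $W(u,v)\,\pi_v+W(v,u)\,\pi_u$ over all vertices $u\neq v$ of that color. The costs of all colors add up to at most $3D\pi_v$, so some color has cost at most $\pi_v/2$.

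Start from any coloring. If a vertex $v$ receives weight at least 1 from its own color class, then its current color has cost at least $\pi_v$. Moving $v$ to a cheapest color decreases $\Phi$ by at least $\pi_v/2\geq\frac12$. After at most $4nD$ moves, all color classes are $W$-independent.
\end{proof}

Applying \Cref{lem:digraph,lem:coloring} with $D=\max\{1,\lceil 2\,T(L)\rceil\}$, we obtain the following.

\begin{corollary}\label{cor:schedule}
A schedule for $L$ with at most $12\,T(L)+6$ slots can be computed in polynomial time.
\end{corollary}

\section{Near-Field Analysis}
\label{sec:near}

A \emph{fractional schedule} assigns a weight $w_B\geq 0$ to every feasible set $B\subseteq L$ such that
\begin{equation}\label{eq:cover}
\sum_{B\ni z}w_B=1\qquad\text{for all } z\in L.
\end{equation}
Let $\chi^*(L)$ be the minimum of $\sum_Bw_B$. Clearly $1\leq\chi^*(L)\leq\chi(L)$. Since subsets of feasible sets are feasible, allowing the sums in \eqref{eq:cover} to exceed 1 would not change the minimum.

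The \emph{range} of a link $z$ is $\rho_z=(P_z/\theta_z)^{1/\alpha}$. Since $\beta_z\geq 1$ and $N\geq 0$, we have $\ell_z\leq\rho_z$. For links $y,z\in L$, not necessarily distinct, let
\[
\delta(y,z)=\max\{\rho_y,\rho_z,d(s_y,r_z)\}
\qquad\text{and}\qquad
b(y,z)=\frac{P_y}{\theta_z\,\delta(y,z)^\alpha}.
\]
The \emph{far-field load} of $L$ is $\Gamma(L)=\max_{z\in L}\sum_{y\in L}b(y,z)$. In this section, we show that $T(L)=O(\chi^*(L)+\Gamma(L))$.

We classify the ordered pairs $(y,z)$ of distinct links into three types.
\begin{itemize}
\item The pair is \emph{far} if $d(s_y,r_z)\geq\max\{\rho_y,\rho_z\}$. Then $b(y,z)=a(y,z)$.
\item It is \emph{sender-near} if $\rho_y\geq\rho_z$ and $d(s_y,r_z)<\rho_y$. Then $b(y,z)=\theta_y/\theta_z$.
\item It is \emph{receiver-near} if $\rho_y<\rho_z$ and $d(s_y,r_z)<\rho_z$. Then $b(y,z)=P_y/P_z$.
\end{itemize}

We need a packing property of feasible sets. It follows from the well-known observation that the product $a(y,z)\,a(z,y)$ depends only on ranges and distances; see, e.g.,~\cite{Hal12}. Let $\omega=9^\alpha+1$.

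\begin{lemma}\label{lem:packing}
Let $B$ be feasible, and let $U$ be a closed ball of radius $R$. Among the links in $B$ of range at least $R$, at most $\omega$ have their sender in $U$, and at most $\omega$ have their receiver in $U$.
\end{lemma}
\begin{proof}
Let $y,z\in B$ be distinct links of range at least $R$. If both senders are in $U$, then $d(s_y,r_z)\leq 2R+\ell_z\leq 3\rho_z$, and likewise $d(s_z,r_y)\leq 3\rho_y$. If both receivers are in $U$, then $d(s_y,r_z)\leq\ell_y+2R\leq 3\rho_y$ and $d(s_z,r_y)\leq 3\rho_z$. In both cases,
\[
a(y,z)\,a(z,y)=\left(\frac{\rho_y\,\rho_z}{d(s_y,r_z)\,d(s_z,r_y)}\right)^\alpha\geq 9^{-\alpha}.
\]
Feasibility gives $a(z,y)\leq 1$, hence $a(y,z)\geq 9^{-\alpha}$. Since the total affectance on $z$ within $B$ is at most 1, there are at most $9^\alpha$ such links $y$ for a fixed $z$.
\end{proof}

\subsection{Sender-Near Pairs}
\label{ssec:sender}

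A link can afford to pay for all its sender-near pairs. The proof compares $z$ to a nearby member of a feasible set, a technique used in~\cite{HM11a,KV10}.

\begin{lemma}\label{lem:sender}
Let $B$ be feasible, let $z\in L$, and let $Y$ be the set of links $y\in B$ such that $(y,z)$ is sender-near. Then
\[
\sum_{y\in Y}\bar a(y,z)\leq\omega+3^\alpha\sum_{y\in B}b(y,z).
\]
\end{lemma}
\begin{proof}
Assume that $Y\neq\emptyset$, and let $u\in Y$ have minimum range. By \Cref{lem:packing}, at most $\omega$ links $y\in Y$ satisfy $d(s_y,r_z)\leq\rho_u$, and $u$ is one of them. They contribute at most $\omega$ to the sum. Every other link $y\in Y$ satisfies
\[
d(s_y,r_u)\leq d(s_y,r_z)+d(r_z,s_u)+\ell_u\leq d(s_y,r_z)+2\rho_u\leq 3\,d(s_y,r_z),
\]
and so
\[
a(y,z)\leq 3^\alpha\,\frac{\theta_u}{\theta_z}\,a(y,u)=3^\alpha\,b(u,z)\,a(y,u).
\]
As $B$ is feasible and $u\in B$, these links contribute at most $3^\alpha b(u,z)$ in total.
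\end{proof}

\subsection{Receiver-Near Pairs}
\label{ssec:receiver}

Let $B$ be feasible and $y\in L$. Let $Z_B(y)$ be the set of links $z\in B$ such that $(y,z)$ is receiver-near. If $Z_B(y)\neq\emptyset$, fix a link $o_B(y)\in Z_B(y)$ of minimum range, called the \emph{owner} of $y$ in $B$, and let
\[
A_B(y)=\left\{z\in Z_B(y): d(s_y,r_z)\leq\rho_{o_B(y)}\right\}.
\]
Note that $o_B(y)\in A_B(y)$. If $Z_B(y)=\emptyset$, let $A_B(y)=\emptyset$. The set $A_B(y)$ contains the links of $B$ that $y$ will avoid. The next lemma is the core of the analysis.

\begin{lemma}\label{lem:owner}
Let $B$ be feasible.
\begin{enumerate}[(a)]
\item For every $y\in L$, we have $|A_B(y)|\leq\omega$.
\item For every $z\in B$, the sum of $a(y,z)$ over all $y\in L$ with $z\in Z_B(y)\setminus A_B(y)$ is at most $3^\alpha\,\Gamma(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The links in $A_B(y)$ have range at least $\rho_{o_B(y)}$, and their receivers are within distance $\rho_{o_B(y)}$ of $s_y$. Part (a) follows from \Cref{lem:packing}.

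For (b), let $z\in Z_B(y)\setminus A_B(y)$, and write $u=o_B(y)$. Then $u\neq z$ and $d(s_y,r_u)<\rho_u<d(s_y,r_z)$. By the triangle inequality,
\[
d(s_u,r_z)\leq\ell_u+d(r_u,s_y)+d(s_y,r_z)\leq 3\,d(s_y,r_z).
\]
Since $(y,u)$ is receiver-near, this yields
\[
a(y,z)\leq 3^\alpha\,\frac{P_y}{P_u}\,a(u,z)=3^\alpha\,b(y,u)\,a(u,z).
\]
Group the links $y$ by their owners. The sum in (b) is at most
\[
3^\alpha\sum_{u\in B\setminus\{z\}}a(u,z)\sum_{y\in L}b(y,u)
\leq 3^\alpha\,\Gamma(L)\sum_{u\in B\setminus\{z\}}a(u,z)
\leq 3^\alpha\,\Gamma(L),
\]
where the last step uses the feasibility of $B$.
\end{proof}

\subsection{The Value of the Linear Program}
\label{ssec:value}

\begin{lemma}\label{lem:value}
We have $T(L)\leq 2\omega\,\chi^*(L)+(2\cdot 3^\alpha+1)\,\Gamma(L)+1$.
\end{lemma}
\begin{proof}
Let $(w_B)$ be an optimal fractional schedule. For $y\neq z$, let $x_{yz}$ be the sum of $w_B$ over all feasible sets $B$ with $z\in A_B(y)$. Since $A_B(y)\subseteq B$, \eqref{eq:cover} implies $x_{yz}\in[0,1]$. Fix $z\in L$. We bound the left side of \eqref{eq:lp} with $\bar a$ in place of $\hat a$, which changes it by at most 1.

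\subparagraph{Avoided links.} By \Cref{lem:owner}(a),
\[
\sum_{u\neq z}x_{zu}=\sum_Bw_B\,|A_B(z)|\leq\omega\,\chi^*(L).
\]

\subparagraph{Far pairs.} For a far pair $(y,z)$, we have $\bar a(y,z)\leq b(y,z)$. These pairs contribute at most $\Gamma(L)$.

\subparagraph{Sender-near pairs.} Multiply the inequality in \Cref{lem:sender} by $w_B$ and sum over all $B$. By \eqref{eq:cover}, each link $y$ is counted with total weight 1 on both sides. So these pairs contribute at most $\omega\,\chi^*(L)+3^\alpha\,\Gamma(L)$.

\subparagraph{Receiver-near pairs.} If $(y,z)$ is receiver-near, then $z\in Z_B(y)$ for every feasible $B\ni z$. By \eqref{eq:cover}, $1-x_{yz}$ is the total weight of the sets $B$ with $z\in Z_B(y)\setminus A_B(y)$. By \Cref{lem:owner}(b), these pairs contribute
\[
\sum_{B\ni z}w_B\sum_{y:\,z\in Z_B(y)\setminus A_B(y)}\bar a(y,z)\leq 3^\alpha\,\Gamma(L)\sum_{B\ni z}w_B=3^\alpha\,\Gamma(L).
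\]
Adding the four bounds completes the proof.
\end{proof}

\Cref{cor:schedule} and \Cref{lem:value} together give our general bound.

\begin{theorem}\label{thm:general}
For a set $L$ of links with arbitrary powers in an arbitrary metric space, a schedule with $O(\chi^*(L)+\Gamma(L))$ slots can be computed in polynomial time. The implied constant depends only on $\alpha$.
\end{theorem}

\section{Far-Field Analysis}
\label{sec:far}

We now bound $\Gamma(L)$ under the following three assumptions, where $K$, $m$, $\tau$, and $\eta$ are positive constants.
\begin{description}
\item[(A1)] For all $R\geq r>0$, every ball of radius $R$ can be covered by at most $K(R/r)^m$ balls of radius $r$. This holds in $\mathbb{R}^m$ for a suitable $K$.
\item[(A2)] The powers follow the scheme $\mathcal{P}_\tau$, where $m/\alpha<\tau\leq 1$.
\item[(A3)] Every link $z$ satisfies $P_z/(\beta_z\ell_z^\alpha)\geq(1+\eta)N$.
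\end{description}
Assumption (A3) is void for $N=0$. It also holds whenever the common factor $c$ in $\mathcal{P}_\tau$ is sufficiently large.

Let $\kappa=1+1/\eta$. By (A3), we have $\beta_z\ell_z^\alpha\leq\rho_z^\alpha\leq\kappa\,\beta_z\ell_z^\alpha$. Then (A2) gives $c\,\rho_z^{\tau\alpha}/\kappa\leq P_z\leq c\,\rho_z^{\tau\alpha}$. Since $\theta_z=P_z/\rho_z^\alpha$ and $\tau\leq 1$, any two links $u,v$ with $\rho_u\leq\rho_v$ satisfy
\begin{equation}\label{eq:monotone}
\frac{P_u}{P_v}\leq\kappa\left(\frac{\rho_u}{\rho_v}\right)^{\tau\alpha}
\qquad\text{and}\qquad
\frac{\theta_v}{\theta_u}\leq\kappa.
\end{equation}

Fix a feasible set $B$ and a link $z\in L$. We estimate $\sum_{y\in B}b(y,z)$ in two parts: \Cref{lem:long} treats the links of range at least $\rho_z$, and \Cref{lem:short} the remaining ones. The second part is a volume argument of the kind used in~\cite{HT15b}, and it is the only place where the algorithm's analysis needs $\tau\alpha>m$.

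\begin{lemma}\label{lem:long}
The sum of $b(y,z)$ over all $y\in B$ with $\rho_y\geq\rho_z$ is at most $(3^\alpha+1)\kappa$.
\end{lemma}
\begin{proof}
Assume that there are such links, and let $u$ be one that minimizes $\delta(u,z)$. Since $\delta(u,z)\geq\rho_u$, \eqref{eq:monotone} gives $b(u,z)\leq\theta_u/\theta_z\leq\kappa$. Every other link $y$ in the sum satisfies
\[
d(s_y,r_u)\leq d(s_y,r_z)+d(r_z,s_u)+\ell_u\leq\delta(y,z)+2\,\delta(u,z)\leq 3\,\delta(y,z).
\]
Hence $b(y,z)\leq 3^\alpha(\theta_u/\theta_z)\,a(y,u)\leq 3^\alpha\kappa\,a(y,u)$. As $B$ is feasible, these terms add up to at most $3^\alpha\kappa$.
\end{proof}

\begin{lemma}\label{lem:short}
The sum of $b(y,z)$ over all $y\in B$ with $\rho_y<\rho_z$ is $O(1)$.
\end{lemma}
\begin{proof}
For integers $i,j\geq 0$, let $B_{i,j}$ be the set of links $y\in B$ with
\[
2^{-i-1}\rho_z\leq\rho_y<2^{-i}\rho_z
\qquad\text{and}\qquad
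2^j\rho_z\leq\delta(y,z)<2^{j+1}\rho_z.
\]
These sets partition the links in the sum. The senders of the links in $B_{i,j}$ lie in the ball of radius $2^{j+1}\rho_z$ centered at $r_z$. By (A1), this ball is covered by at most $K\,2^{(i+j+2)m}$ balls of radius $2^{-i-1}\rho_z$. \Cref{lem:packing} yields $|B_{i,j}|\leq\omega K\,2^{(i+j+2)m}$. For $y\in B_{i,j}$, \eqref{eq:monotone} gives
\[
b(y,z)=\frac{P_y}{P_z}\left(\frac{\rho_z}{\delta(y,z)}\right)^\alpha\leq\kappa\,2^{-i\tau\alpha}\,2^{-j\alpha}.
\]
The sum is therefore at most
\[
4^m\kappa\,\omega K\sum_{i\geq 0}2^{-i(\tau\alpha-m)}\sum_{j\geq 0}2^{-j(\alpha-m)},
\]
and both series converge because $\alpha\geq\tau\alpha>m$.
\end{proof}

\begin{theorem}\label{thm:main}
Under assumptions (A1)--(A3), a schedule for $L$ with $O(\chi^*(L))$ slots can be computed in polynomial time. In particular, this is a constant-factor approximation of the shortest schedule. The constant depends only on $\alpha$, $\tau$, $m$, $K$, and $\eta$.
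\end{theorem}
\begin{proof}
Let $(w_B)$ be an optimal fractional schedule. By \eqref{eq:cover} and \Cref{lem:long,lem:short}, every $z\in L$ satisfies
\[
\sum_{y\in L}b(y,z)=\sum_Bw_B\sum_{y\in B}b(y,z)=O(\chi^*(L)).
\]
Thus $\Gamma(L)=O(\chi^*(L))$, and \Cref{thm:general} applies.
\end{proof}

\begin{corollary}\label{cor:fractional}
Under assumptions (A1)--(A3), the quantities $\chi(L)$, $\chi^*(L)$, and $T(L)+1$ are within constant factors of each other.
\end{corollary}
\begin{proof}
\Cref{cor:schedule} gives $\chi^*(L)\leq\chi(L)\leq 12\,T(L)+6$. \Cref{lem:value} and the bound $\Gamma(L)=O(\chi^*(L))$ give $T(L)+1=O(\chi^*(L))$.
\end{proof}

\section{Outlook}
\label{sec:con}

For the schemes $\mathcal{P}_\tau$ with $m/\alpha<\tau<1$, one linear program determines the length of the shortest schedule up to a constant factor. The main question that we leave open concerns the range $0<\tau\leq m/\alpha$, which includes mean power in the plane for $2<\alpha\leq 4$. By \Cref{pro:threshold}, a constant ratio for $0<\tau<m/\alpha$ cannot come from the degree of a conflict digraph alone. In that example, many long links that barely interact must nevertheless share a few slots, and a degree bound does not capture this. It would also be interesting to replace the linear program with a distributed procedure, and to find the best achievable ratio as $\tau$ approaches $m/\alpha$.

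\end{document}
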